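\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\C}{{\mathord{\mathbb C}}}
\newcommand{\E}{{\mathord{\mathbb E}}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf THE SHARP LITTLE GROTHENDIECK INEQUALITY FOR TRACE IDEALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a linear contraction from the complex trace ideal $C^q$,
$2<q<\infty$, into a Hilbert space. Let $B_1,\dots,B_m$ satisfy
$\|(\sum B_j^*B_j)^{1/2}\|_q\le a$ and $\|(\sum B_jB_j^*)^{1/2}\|_q\le b$.
How large can $(\sum\|TB_j\|^2)^{1/2}$ be? We show that the supremum is
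$(a^\sigma+b^\sigma)^{1/\sigma}$, where $\sigma$ is the smaller of $q$ and
$2q/(q-2)$. Thus the best constant in Lust-Piquard's little Grothendieck
theorem is $2^{1/q}$ for $2<q\le4$ and $2^{1/2-1/q}$ for $q\ge4$. The sharp
result was previously known for $q=\infty$, by work of Haagerup and of
Haagerup and Itoh. The proof also gives the best constant in the lower
non-commutative Khintchine inequality for complex Gaussian and Steinhaus
variables for all $1<p<2$, which Haagerup and Musat had found for $p=1$.
\end{abstract}

\section{Introduction}\label{intro}

This paper finds the exact form of the little Grothendieck inequality for
the trace ideals $C^q$. The result is Theorem \ref{thm1}, and Theorem
\ref{thm2} is its companion for random sums of matrices. With non-sharp
constants, both inequalities go back to Lust-Piquard \cite{LP1,LP2}. All
spaces and linear maps are complex, and throughout the paper
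$$2<q<\infty\ ,\qquad p=\frac{q}{q-1}\ .$$

For functions, the inequality is the following classical fact. (See
\cite{P2} for its history.) We recall the proof, part of which carries over
to matrices.

\begin{lm}\label{functions}
If $T$ is a linear contraction from $L^q$ into a Hilbert space, then for all
$f_1,\dots,f_m$ in $L^q$,
\begin{equation}\label{comm}
\Big(\sum_j\|Tf_j\|^2\Big)^{1/2}\le\Gamma(1+p/2)^{-1/p}\,
\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_q\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} Put $a_j=T^*Tf_j\in L^p$, so that
$S:=\sum\|Tf_j\|^2=\sum\int\overline{a_j}f_j$. Let $g_j$ be independent
complex Gaussian variables with mean $0$ and $\E|g_j|^2=1$. Since $p<2$,
$$\Big(\E\Big\|\sum_jg_ja_j\Big\|_p^p\Big)^{1/p}\le
\Big(\E\Big\|\sum_jg_jTf_j\Big\|^2\Big)^{1/2}=S^{1/2}\ .$$
At each point $x$,
\begin{equation}\label{pointwise}
\E\Big|\sum_jg_ja_j(x)\Big|^p=\Gamma(1+p/2)\Big(\sum_j|a_j(x)|^2\Big)^{p/2}\ .
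\end{equation}
Hence $\|(\sum|a_j|^2)^{1/2}\|_p\le\Gamma(1+p/2)^{-1/p}S^{1/2}$, and
H\"older's inequality applied to $S$ gives (\ref{comm}). \qed
\medskip

The constant in (\ref{comm}) tends to $1$ as $q\to2$, as one would expect,
because $L^2$ is a Hilbert space. For matrices there is no identity like
(\ref{pointwise}), and $\sum|f_j|^2$ has two analogues, both of which are
needed. We shall see that the best constant then tends to $\sqrt2$ as
$q\to2$, and that it is smallest at $q=4$.

\section{Definitions and Main Theorems}\label{definitions}

For a matrix $X$, write $|X|=(X^*X)^{1/2}$ and $\|X\|_s=(\tr|X|^s)^{1/s}$.
The trace ideal $C^s$ is the completion of the finite matrices in this norm.
For an $m$-tuple $B=(B_1,\dots,B_m)$, put
$$\cC(B)=\sum_jB_j^*B_j\ ,\qquad\cR(B)=\sum_jB_jB_j^*\ ,$$
$$c_s(B)=\|\cC(B)^{1/2}\|_s\ ,\qquad r_s(B)=\|\cR(B)^{1/2}\|_s\ .$$
The last two numbers are the $C^s$ norms of the block column and the block
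row with entries $B_j$. In particular, $c_p$ is dual to $c_q$, and $r_p$ to
$r_q$, under the pairing $(A,B)=\sum_j\tr A_j^*B_j$.

The matrix version of (\ref{comm}) says that for every linear contraction
$T$ from $C^q$ into a Hilbert space,
\begin{equation}\label{groth}
\Big(\sum_j\|TB_j\|^2\Big)^{1/2}\le G_q\max\{c_q(B),r_q(B)\}\ .
\end{equation}

The place of (\ref{pointwise}) is taken by a Khintchine inequality. Let
$\xi_1,\xi_2,\dots$ be an infinite orthonormal sequence of random variables
such that, for all finite arrays of numbers $w_{jk}$,
\begin{equation}\label{four}
\E\Big|\sum_{j,k}w_{jk}(\overline{\xi_j}\xi_k-\delta_{jk})\Big|^2
\le\sum_{j,k}|w_{jk}|^2\ .
\end{equation}
Examples are independent complex Gaussian variables, independent Steinhaus
variables (which are uniform on the unit circle), and the functions
$e^{i2^jt}$ on the circle. In each of these cases the non-zero functions
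among the $\overline{\xi_j}\xi_k-\delta_{jk}$ are orthonormal. Define
$$L_p(A)=\Big(\E\Big\|\sum_j\xi_jA_j\Big\|_p^p\Big)^{1/p}\ .$$
The lower non-commutative Khintchine inequality is
\begin{equation}\label{khin}
\inf_{A=Y+Z}\big(c_p(Y)+r_p(Z)\big)\le K_p\,L_p(A)\ .
\end{equation}
We let $G_q$ and $K_p$ denote the best constants that are independent of
the number and size of the matrices. The following is known about them.
\begin{enumerate}
\item They are finite. This is due to Lust-Piquard \cite{LP1,LP2}; see
\cite{LPP,LPX} for extensions.
\item For the operator norm, $q=\infty$, inequality (\ref{groth}) is due to
Pisier \cite{P1}. Haagerup \cite{H} proved it with right side
$(c_\infty(B)^2+r_\infty(B)^2)^{1/2}$, and Haagerup and Itoh \cite{HI}
showed that the resulting value $G_\infty=\sqrt2$ is optimal.
\item Haagerup and Musat \cite{HM} proved that $K_1=\sqrt2$ for the three
sequences named above. Chuah, Liu and Mei \cite{CLM} study this endpoint for
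more general sequences.
\item For even integers $q$, Buchholz \cite{B} found optimal upper bounds on
$\E\|\sum g_jB_j\|_q^q$ for Gaussian $g_j$. By duality these give upper
bounds on $G_q$, but they grow like $\sqrt q$.
\end{enumerate}
As far as we know, neither constant has been determined for any finite
$q>2$. Define $\sigma$ and its dual exponent $\sigma'$ by
$$\sigma=\min\Big\{q\ ,\ \frac{2q}{q-2}\Big\}\ ,\qquad
\sigma'=\max\Big\{p\ ,\ \frac{2p}{3p-2}\Big\}\ ,$$
and put
$$|||B|||_q=\big(c_q(B)^\sigma+r_q(B)^\sigma\big)^{1/\sigma}\ .$$

\begin{thm}\label{thm1}
For all $2<q<\infty$, all linear contractions $T$ from $C^q$ into a Hilbert
space, and all $B_1,\dots,B_m$ in $C^q$,
\begin{equation}\label{main1}
\Big(\sum_j\|TB_j\|^2\Big)^{1/2}\le|||B|||_q\ .
\end{equation}
For any $a,b>0$, the supremum of the left side over all $m$, $T$ and $B$
with $c_q(B)\le a$ and $r_q(B)\le b$ equals
$(a^\sigma+b^\sigma)^{1/\sigma}$. In particular,
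$$G_q=2^{1/q}\quad\mbox{for}\quad2<q\le4\ ,\qquad
G_q=2^{1/2-1/q}\quad\mbox{for}\quad4\le q<\infty\ .$$
\end{thm}

\begin{thm}\label{thm2}
For all $1<p<2$, all orthonormal sequences satisfying (\ref{four}), and all
$A_1,\dots,A_m$ in $C^p$,
\begin{equation}\label{main2}
\inf_{A=Y+Z}\big(c_p(Y)^{\sigma'}+r_p(Z)^{\sigma'}\big)^{1/\sigma'}
\le L_p(A)\ .
\end{equation}
For each such sequence,
$$K_p=2^{1/p-1/2}\quad\mbox{for}\quad1<p\le4/3\ ,\qquad
K_p=2^{1-1/p}\quad\mbox{for}\quad4/3\le p<2\ .$$
\end{thm}

For matrices, the inequalities of Haagerup and of Haagerup and Musat follow
in the limit $q\to\infty$.

The value of $G_q$ for $q\ge4$ is what one would guess by interpolating
between $q=4$ and $q=\infty$. That is not a proof, because the norms
$\max\{c_q,r_q\}$ do not form an isometric interpolation scale. Indeed, the
same reasoning between $q=2$ and $q=4$ would give $G_q\le2^{1/2-1/q}$ there
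as well, and this is false. The reason is the familiar example of a row
together with a column.

\begin{lm}\label{cross}
Let $2<q<\infty$ and $a,b>0$. The supremum in Theorem \ref{thm1} is at least
$(a^q+b^q)^{1/q}$.
\end{lm}

\noindent{\bf Proof:} By homogeneity we may assume $a^q+b^q=1$. Let
$e_{jk}$, $0\le j,k\le N$, be the matrix units, let $\tau=q/2-1$, and for
$1\le j\le N$ put
$$A_j=a^\tau e_{j0}\ ,\quad A_{N+j}=b^\tau e_{0j}\ ,\quad
B_j=aN^{-1/2}e_{j0}\ ,\quad B_{N+j}=bN^{-1/2}e_{0j}\ .$$
If $\lambda=(\lambda',\lambda'')\in\C^N\oplus\C^N$, the singular values of
$\sum\lambda_jA_j$ are $a^\tau\|\lambda'\|$, $b^\tau\|\lambda''\|$ and zeros.
Since $1/p=1/2+\tau/q$, H\"older's inequality gives
$\|\sum\lambda_jA_j\|_p\le\|\lambda\|$. Therefore
$TX=(\tr A_j^*X)_{j=1}^{2N}$ is a contraction from $C^q$ into $\C^{2N}$.
We have $\sum\|TB_j\|^2=a^q+b^q=1$, while
$$c_q(B)^q=a^q+b^qN^{-\tau}\ ,\qquad r_q(B)^q=b^q+a^qN^{-\tau}\ .$$
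Now let $N\to\infty$, multiplying $B$ by factors that tend to $1$ so as to
satisfy the constraints. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

One step of our proof resembles the method that Carlen and Lieb \cite{CL} used to
prove rearrangement inequalities for $\|A+B\|_p^p+\|A-B\|_p^p$. They write
the fractional power as an integral of resolvents, so that only alternating
products of matrices remain. They then compare these products, one spectral
layer at a time, with their values for commuting matrices.

We also use an integral of resolvents, for $X=\sum\xi_jA_j$. The alternating
products that we need are of fourth order, and the outcome is Theorem
\ref{local}. This is a bound in a single vector $v$. We do not sum it over
the layers. Instead we use the fact that a maximizer satisfies a
\textit{matrix} identity, which can be tested in any one vector. We choose
that vector in the top layer of $\cC(A)$ relative to $\cC(B)$.

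For an $m$-tuple $A$ of $n\times n$ matrices, let
$\bA:\C^n\to(\C^n)^m$ be the map $\bA v=(A_1v,\dots,A_mv)$, so that
$\bA^*\bA=\cC(A)$. Inner products are linear in the second variable.

\begin{thm}\label{local}
Let $1<p<2$ and $X=\sum\xi_jA_j$. Let $v\in\C^n$, let $z=(z_1,\dots,z_m)$ be
a unit vector in $(\C^n)^m$, and let $M>0$ be any number with
\begin{equation}\label{M}
\|\bA^*z\|^2+\sum_k\langle z_k,\cR(A)z_k\rangle\le M\ .
\end{equation}
Then
\begin{equation}\label{localineq}
\E\langle v,|X|^pv\rangle\ge M^{p/2-1}\,|\langle z,\bA v\rangle|^2\ .
\end{equation}
\end{thm}

\begin{thm}\label{pairing}
For any two $m$-tuples $A$ and $B$ of $n\times n$ matrices,
\begin{equation}\label{pairineq}
|(A,B)|\le L_p(A)\,|||B|||_q\ .
\end{equation}
\end{thm}

\medskip
\noindent{\bf Proof of Theorem \ref{local}:} Let $\zeta=\sum\xi_kz_k$.
Orthonormality gives $\E\|\zeta\|^2=1$ and
$\E\langle\zeta,Xv\rangle=\langle z,\bA v\rangle$. The random vector
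$X^*\zeta=\sum_{j,k}\overline{\xi_j}\xi_kA_j^*z_k$ has mean $\bA^*z$.
Applying (\ref{four}) to each of its components, as in the fourth moment
computation of \cite{HM}, we find
$$\E\|X^*\zeta\|^2\le\|\bA^*z\|^2+\sum_{j,k}\|A_j^*z_k\|^2\le M\ .$$
Hence, by the Schwarz inequality, for each $t>0$,
\begin{align}
|\langle z,\bA v\rangle|^2
&\le\E\langle\zeta,(t+XX^*)\zeta\rangle\;
\E\langle Xv,(t+XX^*)^{-1}Xv\rangle\nonumber\\
&\le(t+M)\,\E\Big\langle v,\frac{X^*X}{t+X^*X}\,v\Big\rangle\ .\label{res}
\end{align}
There is a constant $k_p>0$ such that for all $u\ge0$,
\begin{equation}\label{intrep}
u^{p/2}=k_p\int_0^\infty\frac{u}{t+u}\,t^{p/2-1}\,{\rm d}t\ .
\end{equation}
Multiply (\ref{res}) by $k_pt^{p/2-1}/(t+M)$ and integrate. Using
(\ref{intrep}) for $M$ on the left and for $X^*X$ on the right, we obtain
(\ref{localineq}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{pairing}:}
\textit{(Step One: Reduction to a sum of traces)} Let $\tau=q/2-1>0$. If
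$q\le4$, put $\alpha=\beta=1$. If $q>4$, take any $0<\theta<1$ and put
$\alpha=\theta^{1-\tau}$ and $\beta=(1-\theta)^{1-\tau}$. Define $N(B)\ge0$ by
$$N(B)^q=\alpha\,\tr\,\cC(B)^{q/2}+\beta\,\tr\,\cR(B)^{q/2}
=\alpha\,c_q(B)^q+\beta\,r_q(B)^q\ .$$
For $q\le4$ we have $N(B)=|||B|||_q$. For $q>4$ we have $q=\sigma\tau$, and
for any given $B\ne0$ the choice $\theta=c_q(B)^\sigma/|||B|||_q^\sigma$
again gives $N(B)=|||B|||_q$. Since $A$ may be multiplied by a phase, it is
enough to show, for fixed $m$, $n$, $\alpha$ and $\beta$, that
\begin{equation}\label{ratio}
K:=\sup_{A\ne0,\ B\ne0}\ \frac{\re(A,B)}{L_p(A)\,N(B)}\le1\ .
\end{equation}

\textit{(Step Two: The equations for a maximizer)} The functions $L_p$ and
$N$ are continuous, homogeneous of degree one, and positive away from $0$.
So $K>0$ is attained at some pair $A,B$. Let $X=\sum\xi_jA_j$.

Since $p>1$, the function $\frac1p\tr|X|^p$ is continuously differentiable.
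Its gradient is $J(X)=U|X|^{p-1}$, where $X=U|X|$ is the polar decomposition,
and dominated convergence lets us differentiate under the expectation. The
function $N^q$ is also continuously differentiable, because $q/2>1$. Multiply
$A$ by a positive number so that $\re(A,B)=N(B)^q$. Varying $B_j$ and $A_j$
in (\ref{ratio}) then gives, respectively,
\begin{equation}\label{EL1}
A_j=\alpha\,B_j\,\cC(B)^\tau+\beta\,\cR(B)^\tau B_j\ ,
\end{equation}
\begin{equation}\label{EL2}
\E\big(\overline{\xi_j}\,J(X)\big)=\kappa B_j\ ,
\end{equation}
where $\kappa=L_p(A)^p/N(B)^q$. As $q/p=q-1$, we have $K=\kappa^{-1/p}$.

We shall show that $\kappa\ge1$ for every solution of (\ref{EL1}) and
(\ref{EL2}) with $A,B\ne0$. Two operations take solutions to solutions with
the same $\kappa$:
\begin{enumerate}
\item[(i)] Replacing $B$ by $sB$ and $A$ by $s^{q-1}A$, where $s>0$.
\item[(ii)] Replacing $A_j$, $B_j$, $\xi_j$ by $A_j^*$, $B_j^*$,
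$\overline{\xi_j}$, and exchanging $\alpha$ with $\beta$. This exchanges
$\cC$ with $\cR$, and it preserves (\ref{four}).
\end{enumerate}
Multiplying (\ref{EL2}) on the left by $A_j^*$ and summing over $j$, we see
that every solution satisfies the matrix identity
\begin{equation}\label{identity}
\E|X|^p=\kappa\,\bA^*\bB\ .
\end{equation}

\textit{(Step Three: The top layer)} On $(\C^n)^m$ define the positive
semidefinite matrices
$$P=\bB\bB^*\ ,\qquad Q=\cR(B)\oplus\dots\oplus\cR(B)\ ,\qquad
H=\alpha P^\tau+\beta Q^\tau\ .$$
Since $\bB(\bB^*\bB)^\tau=P^\tau\bB$, equation (\ref{EL1}) says that
\begin{equation}\label{AHB}
\bA=H\bB\ .
\end{equation}
Thus $\cC(A)\le\|H\|_\infty^2\,\cC(B)$. By (ii), $\cR(A)$ is likewise bounded
by a multiple of $\cR(B)$. Let $w>0$ be the least number for which both
$\cC(A)\le w\,\cC(B)$ and $\cR(A)\le w\,\cR(B)$. Operation (i) multiplies
$w$ by $s^{2q-4}$, and $q>2$, so we may assume that $w=1$:
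\begin{equation}\label{barrier}
\cC(A)\le\cC(B)\qquad{\rm and}\qquad\cR(A)\le\cR(B)\ .
\end{equation}
By (ii), we may also assume that the constant $1$ cannot be lowered in the
first of these inequalities.

This means that the maximum of $\|Hy\|$ over unit vectors $y$ in the range of
$\bB$ is $1$. Let it be attained at $y=\bB v$. The positive semidefinite
matrix $\cC(B)-\cC(A)$ has expectation zero in $v$, and so it annihilates
$v$. In view of (\ref{AHB}),
\begin{equation}\label{touch}
\bA v=Hy\ ,\qquad\|y\|=\|Hy\|=1\ ,\qquad\bB^*H^2y=\bB^*y\ .
\end{equation}
Put $h=\langle y,Hy\rangle$. Then $0<h\le1$, and (\ref{identity}) gives
\begin{equation}\label{kh}
\E\langle v,|X|^pv\rangle=\kappa h\ .
\end{equation}

The normalization (\ref{barrier}) also bounds $H$. Let $e$ be an eigenvector
of $\cC(B)$ for its largest eigenvalue $\mu>0$. Then $P\bB e=\mu\bB e$, and
$$\alpha\mu^\tau\|\bB e\|^2\le\langle\bB e,H\bB e\rangle
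=\langle\bB e,\bA e\rangle\le\|\bB e\|^2\ .$$
So $\alpha\|\cC(B)\|_\infty^\tau\le1$. The same argument, applied to the
adjoint matrices, gives $\beta\|\cR(B)\|_\infty^\tau\le1$. Therefore
\begin{equation}\label{Htwo}
\alpha P^\tau\le1\ ,\qquad\beta Q^\tau\le1\ ,\qquad0\le H\le2\ .
\end{equation}

\textit{(Step Four: The choice of $z$)} We take the unit vector that bisects
$y$ and $Hy$,
$$z=\frac{y+Hy}{\sqrt{2+2h}}\ .$$
By (\ref{AHB}) and (\ref{touch}),
$\bA^*(y+Hy)=\bB^*(Hy+H^2y)=\bB^*(Hy+y)$. Hence
\begin{equation}\label{zprop}
\bA^*z=\bB^*z\qquad{\rm and}\qquad|\langle z,\bA v\rangle|^2=\frac{1+h}2\ .
\end{equation}
It follows from (\ref{barrier}) and (\ref{zprop}) that the left side of
(\ref{M}) is at most $\langle z,(P+Q)z\rangle$.

By (\ref{Htwo}), $(2-H)(1-H)^2\ge0$, that is, $H^3\le2-5H+4H^2$. Thus
$\langle y,H^3y\rangle\le6-5h$, and
\begin{equation}\label{eta}
\langle z,Hz\rangle=\frac{h+2+\langle y,H^3y\rangle}{2+2h}
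\le\frac{4-2h}{1+h}=:\eta\ .
\end{equation}
Note that $\eta\ge1$. We claim that (\ref{M}) holds for some $M$ with
\begin{equation}\label{third}
M^{1-p/2}\le\eta^{1/3}\ .
\end{equation}

Suppose first that $q\le4$. Then $\tau\le1$, and (\ref{Htwo}) gives $P\le1$
and $Q\le1$. So $P+Q\le P^\tau+Q^\tau=H$, and we may take $M=\eta$. Since
$p\ge4/3$, (\ref{third}) holds.

Suppose next that $q>4$. Then $\tau>1$. Using the convexity of
$u\mapsto u^\tau$ twice, first with the weights $\theta$ and $1-\theta$, and
then with the spectral measures of $P$ and of $Q$ in $z$, we get
$$\langle z,(P+Q)z\rangle^\tau\le
\alpha\langle z,Pz\rangle^\tau+\beta\langle z,Qz\rangle^\tau
\le\langle z,Hz\rangle\le\eta\ .$$
So we may take $M=\eta^{1/\tau}$. Since $(1-p/2)/\tau=p-1<1/3$,
(\ref{third}) holds in this case too.

\textit{(Step Five: Conclusion)} Theorem \ref{local}, together with
(\ref{kh}), (\ref{zprop}) and (\ref{third}), gives
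$\kappa h\ge\frac12(1+h)\,\eta^{-1/3}$. In other words,
$$\kappa^3\ge\frac{(1+h)^4}{16\,h^3(2-h)}\ .$$
The four numbers $h,h,h,2-h$ have arithmetic mean $(1+h)/2$, so their product
is at most $(1+h)^4/16$. Hence $\kappa\ge1$, which proves (\ref{ratio}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:} By density it is enough to prove
(\ref{main1}) for $n\times n$ matrices, and we restrict $T$ to these. Let
$T^*$ be the linear map defined by $\tr((T^*f)^*X)=\langle f,TX\rangle$, so
that $\|T^*f\|_p\le\|f\|$. Put $A_j=T^*TB_j$ and $S=\sum\|TB_j\|^2$. Exactly
as in Lemma \ref{functions},
\begin{equation}\label{transfer}
(A,B)=S\qquad{\rm and}\qquad
L_p(A)\le\Big(\E\Big\|\sum_j\xi_jTB_j\Big\|^2\Big)^{1/2}=S^{1/2}\ .
\end{equation}
Theorem \ref{pairing} now gives $S\le S^{1/2}|||B|||_q$, which is
(\ref{main1}).

For $q\le4$, the statement about the supremum follows from Lemma \ref{cross}.
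For $q>4$ we use the exterior algebra example of Haagerup and Itoh \cite{HI}
(see also \cite{HM}), but in an arbitrary degree. Let $0\le k<m$, let
$e_1,\dots,e_m$ be the standard basis of $\C^m$, and let
$$B_j:\textstyle\bigwedge^k\C^m\to\bigwedge^{k+1}\C^m\ ,\qquad
B_j\omega=e_j\wedge\omega\ .$$
We regard these matrices as elements of $C^q$ by padding them with zeros.
Put $d=\binom{m-1}{k}$. For every unit vector $\lambda\in\C^m$, the map
$\sum\lambda_jB_j$ is exterior multiplication by $\lambda$, which is a partial
isometry of rank $d$. Hence $TX=d^{-1/p}(\tr B_j^*X)_{j=1}^m$ is a contraction
from $C^q$ into $\C^m$. Since $\tr B_j^*B_l=d\,\delta_{jl}$ and
$1/\sigma=1/2-1/q$,
$$\Big(\sum_j\|TB_j\|^2\Big)^{1/2}=m^{1/2}d^{1/q}=m^{1/\sigma}(md)^{1/q}\ .$$
On the other hand, $\cC(B)$ is $m-k$ times the identity on $\bigwedge^k\C^m$,
and $\cR(B)$ is $k+1$ times the identity on $\bigwedge^{k+1}\C^m$. Both have
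trace $md$. Therefore
$$c_q(B)=(m-k)^{1/\sigma}(md)^{1/q}\ ,\qquad
r_q(B)=(k+1)^{1/\sigma}(md)^{1/q}\ .$$
The ratio of the two sides of (\ref{main1}) is thus $(m/(m+1))^{1/\sigma}$.
Let $m\to\infty$ with $(k+1)/(m-k)\to(b/a)^\sigma$, and rescale $B$ to be as
large as the constraints allow. This shows that the supremum is
$(a^\sigma+b^\sigma)^{1/\sigma}$. The case $a=b$ gives $G_q=2^{1/\sigma}$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:} Again it is enough to consider
$n\times n$ matrices. The norm $|||\cdot|||_q$ is the restriction to the
diagonal of the $\ell^\sigma$ sum of $c_q$ and $r_q$. By the Hahn--Banach
theorem, its dual norm is the left side of (\ref{main2}). Hence
(\ref{main2}) follows from Theorem \ref{pairing}. Since
$c+r\le2^{1/\sigma}(c^{\sigma'}+r^{\sigma'})^{1/\sigma'}$, we conclude that
$K_p\le2^{1/\sigma}$.

Conversely, (\ref{khin}) and H\"older's inequality give
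$$|(A,B)|\le K_p\,L_p(A)\max\{c_q(B),r_q(B)\}\ .$$
Combined with (\ref{transfer}), this shows that $K_p\ge G_q=2^{1/\sigma}$.
Finally, $1/\sigma=\max\{1-1/p,\ 1/p-1/2\}$. \qed

\appendix
\section{Appendix: Remarks on Theorems \ref{thm1} and \ref{thm2}}

Inequality (\ref{groth}) is often stated as a factorization theorem
\cite{LP2,LPX}, and the usual minimax argument puts Theorem \ref{thm1} in
that form. Let $u=q/(q-2)$ and $s=\max\{u,q/2\}$. \textit{For each linear
contraction $T$ from $C^q$ into a Hilbert space, there are positive
$D_1,D_2\in C^u$ with $\|D_1\|_u^s+\|D_2\|_u^s\le1$ such that for all
$X\in C^q$,}
\begin{equation}\label{factor}
\|TX\|^2\le\tr(D_1X^*X)+\tr(D_2XX^*)\ .
\end{equation}
Indeed, the admissible pairs $(D_1,D_2)$ form a weakly compact convex set.
On it, the continuous affine functions
$$\tr(D_1\cC(B))+\tr(D_2\cR(B))-\sum_j\|TB_j\|^2$$
form a convex cone as $B$ runs over all finite tuples. Since $u$ is dual to
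$q/2$ and $s$ is dual to $\sigma/2$, the maximum of each function is
$|||B|||_q^2-\sum\|TB_j\|^2\ge0$. By the minimax theorem, all of them are
non-negative at one common point, and this is (\ref{factor}).

Two questions are not answered by our proof. The first concerns real
variables. For random signs and real Gaussian variables, (\ref{four}) holds
only with a factor $2$ on the right. This replaces $M$ by $2M$, and yields
(\ref{main2}) with an extra factor $2^{1/p-1/2}$. We do not claim that this
factor is needed.

The second concerns bilinear forms. Haagerup's theorem \cite{H} for
$C^*$-algebras suggests the following.

\begin{conjecture}\label{bilinear}
Let $2<q,\tilde q<\infty$, and let $\phi$ be a bilinear form of norm one on
$C^q\times C^{\tilde q}$. Then
$$\Big|\sum_j\phi(B_j,\tilde B_j)\Big|\le
|||B|||_q\,|||\tilde B|||_{\tilde q}\ .$$
\end{conjecture}

Theorem \ref{pairing} proves this for $\tilde q=4$ and every $q$. Restrict
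to $n\times n$ matrices, define $A_j$ by $\tr A_j^*X=\phi(X,\tilde B_j)$, and
let $W=\sum\overline{\xi_j}\tilde B_j$. Then
$\|\sum\xi_jA_j\|_p\le\|W\|_4$. Applying (\ref{four}) to each entry of
$W^*W$, we get
$$L_p(A)^4\le\E\|W^*W\|_2^2\le\tr\,\cC(\tilde B)^2+
\sum_{j,k}\|\tilde B_j^*\tilde B_k\|_2^2=|||\tilde B|||_4^4\ ,$$
and the assertion follows from (\ref{pairineq}). We have no proof of the
conjecture in general.

\end{document}
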